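\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1.08in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\End}{\operatorname{End}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\mathfrak V}
\newcommand{\Rel}{\mathcal R}
\newcommand{\bL}{\overline\Lambda}

\title{The Subgroups and Quotients of Finite E-Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
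An E-group is a group in which $a$ commutes with $\varphi(a)$ for all
elements $a$ and all endomorphisms $\varphi$. Such groups are $2$-Engel, and
a finite example of class three was found only recently, by computer. We
determine all subgroups and all quotients of finite E-groups. Every finite
$2$-Engel group occurs as a quotient. A nontrivial finite $p$-group of
exponent $p^e$ occurs as a subgroup if and only if it is $2$-Engel and its
elements of order at most $p^r$ are central, where $r=\lceil e/2\rceil$ for
$p\ne3$ and $r=\max\{1,\lfloor e/2\rfloor\}$ for $p=3$. The groups are
defined by power relations indexed by a sparse hypergraph. Modulo the center,
each of their endomorphisms is trivial or inner. The proof covers every
prime and uses no machine computation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A group $G$ is called an \emph{E-group} when
\begin{equation}\label{eq:E}
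              [a,\varphi(a)]=1\qquad(a\in G,\ \varphi\in\End(G)).
\end{equation}
Equivalently, the near-ring generated by $\End(G)$ is a ring. Taking
$\varphi$ inner shows that $G$ is $2$-Engel, so its class is at most three.
Condition \eqref{eq:E} does not pass to subgroups or quotients, and the basic
structural question is how much more than the Engel law it imposes on them.

Faudree \cite{Faudree} disproved the conjecture that finite E-groups are
abelian, and Caranti \cite{Caranti85} constructed families of class two. In
the opposite direction, Malone \cite{Malone} showed that the elements of
small order in a finite E-group are central. Abdollahi, Faghihi, and
Mohammadi Hassanabadi \cite{AFHmin,AFHthree} developed this into restrictions
on the exponent, the order, and the number of generators. Caranti's
Problem~11.46(a) in \cite{Kourovka} asked whether class three occurs at all.
A candidate of order $3^{84}$ was proposed in \cite{AFHthree}. Its
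automorphisms were treated by Abdollahi, Faghihi, Linton, and O'Brien
\cite{AFLO}, and its remaining endomorphisms by Dai, Deng, Shi, Wu, and Yang
\cite{DDSWY}, who thereby solved the problem. Both steps rely on machine
computation in that one group. We show that, for quotients, the Engel law is
the only restriction.

\begin{theorem}\label{thm:quotient}
A finite group is a quotient of a finite E-group if and only if it is
$2$-Engel.
\end{theorem}

For subgroups there is exactly one further obstruction.

\begin{theorem}\label{thm:subgroup}
A finite group embeds in a finite E-group if and only if it is $2$-Engel and,
in each of its nontrivial Sylow $p$-subgroups, the elements of order at most
$p^r$ are central. Here $p^e$ is the exponent of the Sylow subgroup and
\[
 r=\lceil e/2\rceil\quad(p\neq3),\qquad
 r=\max\{1,\lfloor e/2\rfloor\}\quad(p=3).
\]
\end{theorem}

Both theorems follow from a statement in which the class and the exponent of
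the abelianization are prescribed. Fix a prime $p$, a power $n=p^r>1$, and
$k\in\{2,3\}$, with $k=3$ allowed only for $p=3$. Put $\eps=3^{k-2}$. Let
$\mathcal E(n,k)$ consist of the finite $p$-groups $G$ that are E-groups of
class exactly $k$ and satisfy $\exp(G/G')=n$.

\begin{theorem}[Rigid extensions and covers]\label{thm:main}
Let $H$ be a finite $2$-Engel $p$-group of class at most $k$.
\begin{enumerate}
\item[(a)] $H$ embeds in some $G\in\mathcal E(n,k)$ if and only if $\exp H$
divides $\eps n^2$ and every $h\in H$ with $h^n=1$ is central in $H$.
\item[(b)] $H$ is a quotient of some $G\in\mathcal E(n,k)$ if and only if
$\exp(H/H')$ divides $n$.
\end{enumerate}
In both cases $G$ can be chosen so that each endomorphism either has central
image or agrees modulo $Z(G)$ with an inner automorphism.
\end{theorem}

The necessity of these conditions is known \cite{Malone,AFHmin}; their
sufficiency is the content of this paper. In particular, the
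$p\mathcal E$-groups of \cite{AFHmin}, which are defined by the known
necessary conditions and need not be E-groups, all embed in E-groups. The
case $H=1$, $k=3$ gives a solution of Caranti's problem that can be checked
by hand.

We adjoin many generators to $H$ and require the $n$th power of every
generator, old or new, to be a long product of commutators of new generators.
The pairs occurring in different relations are placed far apart. The
relations then define bivectors whose linear combinations have large rank,
and this forces an endomorphism to act as $0$ or $1$ on the new generators
modulo $HG'$. In the first case, a hypergraph of large chromatic number rules
out noncentral maps into $H$. In the second case class three presents its
main difficulty: an automorphism acting trivially on $G/G'$ can still violate
\eqref{eq:E}. We handle it by solving a system of equations in the third
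exterior power.

The use of graphs to prescribe power relations goes back to Heineken and
Liebeck \cite{HL}. The translation of endomorphisms into an equation between
a linear map and its exterior square is due to Caranti and others; see
\cite{Caranti85,Caranti16}, which also contain class-two groups with the
dichotomy of Theorem~\ref{thm:main}. Using the power relations a second time,
to push an image from the derived subgroup into the center, is an idea of
\cite{DDSWY}. Our sparsity condition is modeled on small cancellation.

Section~\ref{sec:power} collects the published facts that we need.
Section~\ref{sec:sparse} constructs the relations, and
Section~\ref{sec:rigidity} proves the rigidity of their tensors.
Section~\ref{sec:group} defines the group and shows that $H$ survives in it.
Section~\ref{sec:main} analyzes its endomorphisms and proves the theorems.
Section~\ref{sec:scope} discusses consequences and scope.

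\section{E-groups and their power structure}\label{sec:power}

Commutators are $[g,h]=g^{-1}h^{-1}gh$ and are left-normed. The following
facts are due to Levi and to Levi and van der Waerden; see \cite{LvdW} and
\cite[12.3.5--12.3.6]{Robinson}.

\begin{proposition}[Published structure]\label{prop:published}
A $2$-Engel group $G$ has class at most three and satisfies
$\gamma_3(G)^3=1$. Its triple commutator is alternating and trilinear. Any
two elements generate a subgroup of class at most two, so
\begin{equation}\label{eq:power}
 [g^i,h]=[g,h]^i=[g,h^i],\qquad (gh)^i=g^ih^i[h,g]^{\binom i2}.
\end{equation}
Groups of exponent three are $2$-Engel. The free group of exponent three on a
basis of an $\F_3$-space $V$ has lower central factors $V$, $\Lambda^2V$,
$\Lambda^3V$.
\end{proposition}

Thus $G'$ is abelian. A free $2$-Engel group on an ordered set maps onto the
free group of class two and onto the free group of exponent three. Its
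derived subgroup is therefore the direct product of a free abelian group with
basis $[x,y]$, $x<y$, and an elementary abelian $3$-group with basis
$[x,y,z]$, $x<y<z$.

Keep $p,n,k,\eps$ as in the introduction, and note that
\[
 \eps\ \Big|\ \binom n2,\qquad \eps n\mid n^2,\qquad
 \eps n\ \Big|\ \binom{n^2}2 .
\]
Write $\Omega(G)=\{g\in G:g^n=1\}$. Let $\Var$ be the variety of $2$-Engel
groups of class at most $k$ whose derived subgroup has exponent dividing
$\eps n$. The next lemma is essentially contained in \cite{Malone,AFHmin}.

\begin{lemma}[Necessary conditions]\label{lem:necessary}
\leavevmode
\begin{enumerate}
\item[(a)] If an E-group $G$ maps onto $\Z/n$, then $\Omega(G)\le Z(G)$. If
it maps onto $\Z$, then it is abelian.
\item[(b)] If $G$ is $2$-Engel of class at most $k$ and $G^n\le G'$, then
$G\in\Var$ and $G^{\eps n^2}=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi$ be the epimorphism in (a). Take $z\in\Omega(G)$ in the first case
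and any $z\in G$ in the second. Then $g\mapsto z^{\chi(g)}$ is an
endomorphism, so $z$ commutes with the generating set $\chi^{-1}(1)$. For
(b), we have $[g,h]^n=[g^n,h]\in\gamma_3(G)$, and $\gamma_3(G)^\eps=1$.
\end{proof}

\section{A sparse system of relations}\label{sec:sparse}

We treat both parts of Theorem~\ref{thm:main} together. From now on $H$ and
$K$ are finite $2$-Engel $p$-groups of class at most $k$, \emph{at least one
of which is trivial}, such that
\begin{equation}\label{eq:hyp}
        H^{\eps n^2}=1,\qquad \Omega(H)\le Z(H),\qquad K^n\le K'.
\end{equation}
The group $H$ will be a subgroup of $G$, and $K$ will be a quotient.

Put $c=\max\{10,|K|\}$ and $X=\Z/d$, where $d$ is a large prime. Elements of
$X$ are called \emph{points}, and each point $v$ gives a generator $x_v$. We
shall use a finite set $\Rel$ of relations of the form
\begin{equation}\label{eq:relations}
 g_\rho^{\,n}=w_\rho,\qquad
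 w_\rho=\prod_{(a,b)\in\Theta_\rho}[x_a,x_b]\qquad(\rho\in\Rel).
\end{equation}
The \emph{head} $g_\rho$ is $h_\rho$ or $h_\rho x_v$, with $h_\rho\in H$, and
$\Theta_\rho$ is an oriented graph with vertex set $S_\rho\subseteq X$. There
are four kinds of relations.
\begin{enumerate}
\item[(R1)] For each $v$ there is a \emph{marker} $\rho(v)$, with head $x_v$.
Its graph is the disjoint union of a matching $M_{\rho(v)}$ with $c$ edges
and the \emph{fork} with edges $(v+1,v+2)$ and $(v+1,v+3)$.
\item[(R2)] For each $v$ there are three \emph{anchors} $\rho$, with head $1$
and with $v\in S_\rho$.
\item[(R3)] For each $h\in H$ there are two relations, with heads $h$ and
$hx_0$.
\item[(R4)] If $H\neq1$, then for each $v$ there is a family of relations
with head $x_v$, such that every map $X\to H$ is constant on $S_\rho$ for
some $\rho$ in the family.
\end{enumerate}
In (R2)--(R4), the graph $\Theta_\rho=M_\rho$ is a matching with $c+2$ edges.

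\begin{definition}\label{def:sparse}
The \emph{incidence graph} is the bipartite graph on $\Rel\sqcup X$ joining
$\rho$ to the points of $S_\rho$. The system is \emph{sparse} if, whenever
$a$ is a vertex of $M_\rho$, the incidence $\{\rho,a\}$ lies on no cycle of
length at most $8$.
\end{definition}

\begin{proposition}[Existence]\label{prop:existence}
For every sufficiently large prime $d$ there are a sparse system of the form
\textup{(R1)--(R4)} and a surjection $\kappa:X\to K$ such that all the
relations hold in $K$ under $x_v\mapsto\kappa(v)$, $H\mapsto1$.
\end{proposition}

\begin{proof}
Erd\H os and Hajnal \cite{EH} proved that there are finite uniform
hypergraphs with any edge size at least two and arbitrarily large girth and
chromatic number. Fix one, $\mathcal H$, with edges of size $2c+4$, chromatic
number greater than $|H|$, and no cycle of length at most $8$ in its
incidence graph. Each family in (R4) will be a copy of $\mathcal H$, with
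every hyperedge split arbitrarily into $c+2$ ordered pairs. The finished
system will have at most $Cd$ incidences, with $C$ independent of $d$.

Choose $\kappa$ with all fibers of size at least $d/(2|K|)$. Start with the
forks and with the one prescribed point of each anchor. During the
construction, call a point \emph{full} if its degree in the incidence graph
is at least $4C|K|$. At most $d/(4|K|)$ points are ever full. We add
incidences only at points that are not full, so all degrees stay bounded
independently of $d$. For large $d$, therefore, every fiber of $\kappa$
contains a point that is not full and has distance greater than $8$ from any
given set of boundedly many vertices.

Fill the vacant positions of each relation $\rho$ in (R1)--(R3) one at a
time, using a point at distance greater than $8$ from $\rho$. Then add the
families (R4) one at a time, placing the vertices of $\mathcal H$ at points
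whose mutual distances exceed $8$. No step creates a cycle of length at most
$8$. At the start the anchors had degree one and lay on no cycle. Hence the
system is sparse.

In (R1)--(R3) we were free to prescribe the value of $\kappa$ at every added
point. For anchors, take this value to be $1$. For the other relations, use
the facts that $K^n\le K'$ and that every element of $K'$ is a product of $c$
commutators, since $c\ge|K|$. Relations (R4) occur only when $K=1$.
\end{proof}

Fix such a system. An edge of $M_\rho$ \emph{touches} a set $S$ if one of its
ends lies in $S$, or is joined to a point of $S$ by an edge of some
$\Theta_\tau$ with $\tau\neq\rho$.

\begin{lemma}[Separation]\label{lem:touch}
Let $\rho\ne\sigma$.
\begin{enumerate}
\item[(a)] At most one edge of $M_\rho$ touches $S_\sigma$, and at most one
touches any given point.
\item[(b)] If $S_\sigma$ contains a vertex of $M_\rho$, then
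$|S_\rho\cap S_\sigma|=1$. In particular, an edge of $M_\rho$ occurs in no
other relation.
\end{enumerate}
\end{lemma}

\begin{proof}
If two edges touched $S_\sigma$, then two distinct vertices of $M_\rho$ would
be joined to $\sigma$ in the incidence graph by paths of length at most $3$
avoiding $\rho$. This gives a forbidden cycle of length at most $8$. The
argument for a point is the same. A failure of (b) gives a forbidden
$4$-cycle.
\end{proof}

\section{The relation tensors and rigidity}\label{sec:rigidity}

Let $A=(\Z/n)^X$, with basis $(e_v)$ in some fixed order. Put
\[
 \omega_\rho=\sum_{(a,b)\in\Theta_\rho}e_a\wedge e_b,\qquad
 \bar g_\rho=\begin{cases}e_v&\text{if }g_\rho=h_\rho x_v,\\
                          0&\text{if }g_\rho=h_\rho.\end{cases}
\]
For a coefficient vector $\lambda=(\lambda_\rho)$, define
\[
 \mu(\lambda)=\sum_\rho\lambda_\rho\bar g_\rho,\qquad
 \omega(\lambda)=\sum_\rho\lambda_\rho\omega_\rho,\qquad
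 q(\lambda)=\omega(\lambda)+\theta(\mu(\lambda)),
\]
where
\[
 \theta\Bigl(\sum_u\alpha_ue_u\Bigr)
 =\binom n2\sum_{u<u'}\alpha_u\alpha_{u'}\,e_u\wedge e_{u'}.
\]
The term $\theta$ matters only for $p=2$. It satisfies $2\theta=0$, it
vanishes when at most one $\alpha_u$ is a unit, and it vanishes modulo $p$
unless $n=2$. We use the notation $\mu,\omega$ over $\Z$ and $\F_p$ as well.
By Lemma~\ref{lem:touch}(b),
\begin{equation}\label{eq:read2}
 \text{the coefficient of $e_a\wedge e_b$ in $\omega(\lambda)$ is
 $\lambda_\rho$ whenever $(a,b)\in M_\rho$.}
\end{equation}

\subsection{The linear equations}

The rank of a bivector means the rank of its alternating matrix. Thus
$\omega_\rho$ has rank $2c+2$ for a marker and $2c+4$ otherwise.

\begin{lemma}[Rank gap]\label{lem:rank}
If $q(\lambda)$ has rank at most $2c+2$ modulo $p$, then modulo $p$ either
$\lambda=0$ or $\lambda$ is supported on a single marker. Moreover,
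$q(\lambda)=0$ implies $\lambda=0$ over $\Z/n$.
\end{lemma}

\begin{proof}
Work modulo $p$, and suppose that $j$ chosen relations have nonzero
coefficients. From each of their matchings, discard the edges that touch the
vertex set of another chosen relation. By Lemma~\ref{lem:touch}, at least
$j(c-j+1)$ edges remain, and they form an induced matching in the union of
all the graphs $\Theta_\rho$. On its vertices the matrix of $\omega(\lambda)$
is block diagonal, with nonzero alternating $2\times2$ blocks.

If $n\ne2$, or if $\mu(\lambda)$ has at most two nonzero coordinates, then
$\theta(\mu(\lambda))$ has rank at most two. Two nonzero coefficients would
then give $q(\lambda)$ rank at least $4(c-1)-2>2c+2$. Otherwise $n=2$ and we
may take $j=3$. The matrix of $\theta(\mu(\lambda))$ is now a diagonal matrix
plus a matrix of rank one. Adding a diagonal matrix leaves each block
nonzero, so $q(\lambda)$ has rank at least $3(c-2)-1>2c+2$.

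Hence at most one coefficient is nonzero modulo $p$. Then $\theta$ vanishes,
and the rank shows that this coefficient belongs to a marker. If
$q(\lambda)=0$, it follows that $\lambda\equiv0\pmod p$. So
$\theta(\mu(\lambda))=0$ over $\Z/n$, and \eqref{eq:read2} gives $\lambda=0$.
\end{proof}

\begin{lemma}[No derivations]\label{lem:derivation}
Let $D\in\End(\F_p^X)$. Suppose that for every $v$ there is $\lambda$ with
\[
 De_v=\mu(\lambda),\qquad
 \sum_{(a,b)\in\Theta_{\rho(v)}}(De_a\wedge e_b+e_a\wedge De_b)
 =\omega(\lambda).
\]
Then $D=0$.
\end{lemma}

\begin{proof}
Every monomial in the displayed sum meets $S_{\rho(v)}$. For
$\sigma\neq\rho(v)$ some edge of $M_\sigma$ avoids this set, so
$\lambda_\sigma=0$. Thus $De_v=\alpha_ve_v$ with
$\alpha_v=\lambda_{\rho(v)}$. The two edges of the fork give
$\alpha_v=\alpha_{v+1}+\alpha_{v+2}=\alpha_{v+1}+\alpha_{v+3}$. So $\alpha$
is constant, and the constant is zero.
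\end{proof}

\begin{proposition}[Linear rigidity]\label{prop:linear}
Let $L\in\End(A)$. Suppose that for every $v$ there is $\lambda$ with
\[
       Le_v=\mu(\lambda),\qquad (\Lambda^2L)\,\omega_{\rho(v)}=q(\lambda).
\]
Then $L=0$ or $L=1$.
\end{proposition}

\begin{proof}
First work modulo $p$. By Lemma~\ref{lem:rank}, for each $v$ either $Le_v=0$,
or there are a point $f(v)$ and a scalar $\alpha_v\ne0$ with
\[
 Le_v=\alpha_ve_{f(v)},\qquad
 (\Lambda^2L)\,\omega_{\rho(v)}=\alpha_v\,\omega_{\rho(f(v))}.
\]
In the second case both markers involve $2c+3$ points. Hence $f$ is defined
on all of $S_{\rho(v)}$ and induces an isomorphism of the two undirected
graphs. It matches their unique vertices of degree two, so $f(v+1)=f(v)+1$.
If $L\ne0$, it follows that $f$ is a translation of $X$.

Suppose that this translation is nontrivial. As $d$ is prime, it generates
all translations, and so $S_{\rho(1)}=S_{\rho(0)}+1$. Every vertex $a$ of
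$M_{\rho(0)}$ is joined to $a+1$ in the fork of $\rho(a-1)\neq\rho(0)$. Thus
all edges of $M_{\rho(0)}$ touch $S_{\rho(1)}$, contrary to
Lemma~\ref{lem:touch}. Therefore $f$ is the identity. The forks now give
$\alpha_v=\alpha_{v+1}\alpha_{v+2}=\alpha_{v+1}\alpha_{v+3}$, whence
$\alpha_v=1$ for all $v$.

Now suppose inductively that $L=L_0+p^iD$ over $\Z/n$, where
$L_0\in\{0,1\}$ and $1\le i<r$. Then $\theta(Le_v)=0$, so
$(\Lambda^2L)\omega_{\rho(v)}=\omega(\lambda)$. If $L_0=0$, then
\eqref{eq:read2} shows that $p^{i+1}$ divides $\lambda$, and hence $Le_v$. If
$L_0=1$, then \eqref{eq:read2} shows that $\lambda$ is the indicator vector
of $\rho(v)$ plus $p^i\lambda'$. Modulo $p$, the map $D$ and the vectors
$\lambda'$ satisfy the hypothesis of Lemma~\ref{lem:derivation}. In both
cases $L\equiv L_0\pmod{p^{i+1}}$.
\end{proof}

\subsection{The cubic equations}\label{subsec:cubic}

Here $p=3$. Let $Y$ be a finite set disjoint from $X$, and put
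$V=\F_3^{X\cup Y}$. Let $\bL$ be the exterior algebra of $V$ modulo the ideal
generated by the $e_y\wedge e_{y'}$ with $y,y'\in Y$. Its basis consists of
the monomials involving at most one element of $Y$. No edge touches an
element of $Y$. Write $s(z)$ for the $z$-coordinate of $s\in V$, and let
$R\le\bL^2$ be the span of the $\omega_\rho$.

Suppose that $(a,b)\in M_\rho$ does not touch $z\in X\cup Y$. Then $(a,b)$ is
the only edge of any relation inside $\{a,b,z\}$. Hence, for any vectors
$s_\sigma\in V$,
\begin{equation}\label{eq:read3}
 \text{the coefficient of $e_a\wedge e_b\wedge e_z$ in
 $\sum_\sigma\omega_\sigma\wedge s_\sigma$ is $s_\rho(z)$.}
\end{equation}
In particular, this sum vanishes only if every $s_\sigma$ does.

\begin{proposition}[Cubic rigidity]\label{prop:cubic}
Let $\delta_v\in\bL^2$ for $v\in X$, and suppose that
\begin{equation}\label{eq:cubic}
 \sum_{(a,b)\in\Theta_\rho}(\delta_a\wedge e_b-\delta_b\wedge e_a)
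 \in R\wedge V\qquad(\rho\in\Rel).
\end{equation}
Then there is $s\in V$ such that $\delta_v\in e_v\wedge s+R$ for every $v$.
\end{proposition}

\begin{proof}
\emph{Step 1: one anchor.} Let $\rho$ be an anchor, and write the sum in
\eqref{eq:cubic} as $\sum_\sigma\omega_\sigma\wedge s_\sigma$. Each of its
monomials meets $S_\rho$. For $\sigma\neq\rho$ and $z\notin S_\rho$, some
edge of $M_\sigma$ touches neither $S_\rho$ nor $z$. So \eqref{eq:read3}
gives $s_\sigma(z)=0$.

For a bivector $\xi$, let $\xi^\circ$ be the sum of its terms avoiding
$S_\rho$. Let $a\in S_\rho$, and let $b$ be its partner in $M_\rho$.
Comparing the monomials that meet $S_\rho$ exactly in $b$ gives
\[
       \pm\delta_a^\circ=\sum_{\sigma\ne\rho}s_\sigma(b)\,\omega_\sigma^\circ.
\]
Thus there is $\lambda$ such that every monomial of
$\delta_a-\omega(\lambda)$ meets $S_\rho$.

\emph{Step 2: three anchors.} Let $\rho_1,\rho_2,\rho_3$ be the anchors of
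$a$, and let $\lambda^1,\lambda^2,\lambda^3$ be the vectors from Step~1. If
$\sigma\notin\{\rho_i,\rho_j\}$, then some edge of $M_\sigma$ avoids
$S_{\rho_i}\cup S_{\rho_j}$, so $\lambda^i_\sigma=\lambda^j_\sigma$. There is
consequently one vector $\lambda$ that agrees with each $\lambda^i$ outside
the coordinate $\rho_i$. Every monomial of $\delta_a-\omega(\lambda)$ then
meets all three sets $S_{\rho_i}$. These sets intersect pairwise in $\{a\}$,
so the monomial involves $a$. Changing $\delta_a$ by an element of $R$
preserves \eqref{eq:cubic}. We may therefore assume that
$\delta_a=e_a\wedge t_a$, with $t_a\in V$, for every $a$.

\emph{Step 3: the markers.} For a marker $\rho$, condition \eqref{eq:cubic}
now reads
\[
 \sum_{(a,b)\in\Theta_\rho}e_a\wedge e_b\wedge(t_a+t_b)
 =\sum_\sigma\omega_\sigma\wedge s_\sigma
\]
for suitable $s_\sigma$. Each monomial on the left has at least two points in
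$S_\rho$. For $\sigma\ne\rho$ and any $z$, apply \eqref{eq:read3} to an edge
of $M_\sigma$ touching neither $S_\rho$ nor $z$. This gives $s_\sigma=0$.
Comparing the remaining coefficients, we obtain
\begin{equation}\label{eq:local}
                        t_a(z)+t_b(z)=s_\rho(z)
\end{equation}
whenever $(a,b)\in\Theta_\rho$ and $z$ lies outside the connected component
of $\Theta_\rho$ containing $(a,b)$.

Fix $z$. By \eqref{eq:local}, we have $t_{v+2}(z)=t_{v+3}(z)$ unless
$z\in\{v+1,v+2,v+3\}$. If $z\in Y$, then $t_a(z)$ is therefore independent of
$a$; call its value $s(z)$. If $z\in X$, then $t_a(z)$ has a common value
$s(z)$ for $a\notin\{z,z+1\}$. Apply \eqref{eq:local} to the marker
$\rho(z)$, first with an edge of its matching that avoids $z$ and then with
the edge $(z+1,z+2)$. This gives $t_{z+1}(z)+s(z)=2s(z)$. Thus $t_a(z)=s(z)$
whenever $a\neq z$, and so $e_a\wedge t_a=e_a\wedge s$.
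\end{proof}

\section{The group and its elements of small order}\label{sec:group}

\subsection{The ambient group}

By \eqref{eq:hyp}, the element $h^{\eps n}$ lies in the central subgroup
$\Omega(H)$ for each $h\in H$. Hence $H\in\Var$, and $h\mapsto h^{n^2}$ is a
homomorphism. Let $H_0$ be its kernel, that is, the set of $h$ with
$h^n\in\Omega(H)$. Then
\[
 H^\eps H'\le H_0,\qquad
 [H_0,H]\,(H')^\eps\,\gamma_3(H)\le\Omega(H).
\]

Let $F$ be the free group of $\Var$ on the $x_v$. Its abelianization is
$\Z^X$. Its derived subgroup is $\Lambda^2A$ if $k=2$, and is
$\Lambda^2(\Z/3n)^X\oplus\Lambda^3\F_3^X$ if $k=3$. In both cases
$F'/(F')^n\gamma_3(F)=\Lambda^2A$.

Let $U$ be the largest quotient of the coproduct of $H$ and $F$ in $\Var$ in
which
\[
                 \Omega(H)\le Z(U),\qquad H_0\le Z_2(U).
\]
There are retractions $\pi_H:U\to H$ and $\pi_F:U\to F$, each killing the
other factor. For each $v$ there is also an endomorphism $\psi_v$ that fixes
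$H$ and $x_v$ and kills the other $x_u$.

When $k=3$, choose a basis $Y$ of $H/H_0$, and use the notation of
Section~\ref{subsec:cubic}. Let $B$ be the free group of exponent three on
$X\cup Y$ modulo the relations that the elements of $Y$ commute. Its lower
central factors are $V$, $\bL^2$, $\bL^3$. The map
$H\to H/H_0=\langle Y\rangle$ and the assignment $x_v\mapsto v$ define an
epimorphism $\beta:U\to B$. When $k=2$, let $B$ and $\beta$ be trivial.

\begin{lemma}\label{lem:ambient}
\leavevmode
\begin{enumerate}
\item[(a)] If $h\in H$ and $[h,x_v]\in HF$, then $h\in\Omega(H)$.
\item[(b)] $\Omega(U)\le Z(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The two retractions show that $[h,x_v]=1$. Write $H$ as a quotient of a
free $2$-Engel group $P$, and let $J\le P$ be the preimage of $\Omega(H)$.
Adjoin a free generator $x$ to obtain a free $2$-Engel group $\widehat P$.
The structure of $\widehat P'$ shows that the centralizer of $x$ in $P$ is
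$(P')^3\gamma_3(P)$, which lies in $J$. For $g,g'\in P$ we have
\[
 [g,x][g',x]=[gg'[g,g'],x],\qquad [g,x]^{g'}=[g[g',g],x].
\]
Hence $J_x=\{[j,x]:j\in J\}$ and $JJ_x$ are normal subgroups of
$\widehat P$.

The quotient $Q=\widehat P/JJ_x$ is generated by $H/\Omega(H)$ and $x$. The
group $H/\Omega(H)$ has exponent dividing $\eps n$, and the image of $H_0$ is
central in it. Since triple commutators are alternating, the image of $H_0$
lies in $Z_2(Q)$. It follows that $Q\in\Var$; recall that $H_0=H$ when $k=2$.
So there is a homomorphism $U\to Q$ extending $H\to H/\Omega(H)$, sending
$x_v$ to $x$, and killing the other $x_u$.

If $g\in P$ lifts $h$, we conclude that $[g,x]\in JJ_x$. Killing $x$ shows
that $[g,x]=[j,x]$ for some $j\in J$. Then $gj^{-1}$ centralizes $x$, and so
$g\in J$.

(b) Write $g\in\Omega(U)$ as $g=hfy$, where $h=\pi_H(g)$, $f=\pi_F(g)$, and
$y\equiv\prod_v[h_v,x_v]$ modulo $\gamma_3(U)$, with $h_v\in H$. Then
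$h\in\Omega(H)$ and $f\in\Omega(F)=(F')^\eps\gamma_3(F)$, so $h$ and $f$ are
central. Hence $1=y^n=\prod_v[h_v^n,x_v]$. Applying $\psi_v$ and (a) gives
$h_v\in H_0$. Thus $y$ is central too.
\end{proof}

\subsection{Imposing the relations}

Put $u_\rho=g_\rho^{-n}w_\rho$, let $N$ be the normal closure of these
elements in $U$, and define
\[
                               G=U/N.
\]
The $u_\rho$ lie in the subgroup $W=U^nU'$. If $k=2$, then $W$ is central. If
$k=3$, then \eqref{eq:power} shows that $W$ is abelian, lies in $Z_2(U)$,
commutes with $H_0$, and satisfies $[W,U]^3=1$. In that case $[u,g]$, for
$u\in W$, depends only on the image of $g$ in $U/H_0U^3U'=V$. Every element
of $N$ therefore has the form
\begin{equation}\label{eq:form}
 g=\prod_\rho u_\rho^{\lambda_\rho}\prod_\rho[u_\rho,s_\rho],
 \qquad\lambda_\rho\in\Z,\quad s_\rho\in V,
\end{equation}
where the second product is omitted if $k=2$.

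\begin{lemma}[Consequences of the relations]\label{lem:N}
Let $g\in N$ be written as in \eqref{eq:form}.
\begin{enumerate}
\item[(a)] If $\pi_F(g)=f^{-n}y$ with $f\in F$ and $y\in F'$, then the images
of $f$ in $A$ and of $y$ in $\Lambda^2A$ are $\mu(\lambda)$ and $q(\lambda)$.
\item[(b)] If $\pi_F(g)$ is an $n$th power in $F$, then $n$ divides every
$\lambda_\rho$. If also $\beta(g)=1$, then
$g=\prod_\rho u_\rho^{\lambda_\rho}\in\Omega(H)F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work in $F/(F')^n\gamma_3(F)$, where the second product in \eqref{eq:form}
vanishes. If $f$ has image $\alpha\in\Z^X$, then
\[
 f^{-n}=\prod_vx_v^{-n\alpha_v}\cdot\theta(\alpha),\qquad
 \pi_F(g)=\prod_vx_v^{-n\mu(\lambda)_v}\cdot\omega(\lambda).
\]
Comparing these expressions proves (a), because $2\theta=0$.

In (b) we may take $y=1$, so Lemma~\ref{lem:rank} shows that $n$ divides
$\lambda$. For $k=3$ this gives $\beta(g)=\sum\omega_\rho\wedge s_\rho$, and
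by \eqref{eq:read3} this vanishes only if all $s_\rho=0$. Finally,
\eqref{eq:power} gives
\[
             u_\rho^n=h_\rho^{-n^2}\pi_F(u_\rho)^n\in\Omega(H)F.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:G}
The group $G$ is a finite $p$-group of class $k$ with $\exp(G/G')=n$. It
contains $H$, maps onto $K$, and satisfies $\Omega(G)\le Z(G)$.
\end{proposition}

\begin{proof}
Relations (R1) and (R3) give $G^n\le G'$, so $G$ is a finite $p$-group.
Choose $k$ points from distinct edges of one matching. By
Lemma~\ref{lem:touch}(b), no two of them form an edge of any relation.
Killing $H$ and all the other $x_v$ maps $G$ onto the free group of rank $k$
in $\Var$ modulo the $n$th powers of its generators. This group has class $k$
and abelianization $(\Z/n)^k$. Also, $K\in\Var$ by
Lemma~\ref{lem:necessary}(b), so Proposition~\ref{prop:existence} gives an
epimorphism $G\to K$.

Let $h\in H\cap N$. Then $\pi_F(h)=1$, and $\beta(h)=1$ because
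$\beta(H)\cap B'=1$. By Lemma~\ref{lem:N}(b),
$h=\prod u_\rho^{\lambda_\rho}$. Applying $\pi_F$ gives $\mu(\lambda)=0$ in
$\Z^X$, and then $\prod w_\rho^{\lambda_\rho}=1$ in $F'$. By
\eqref{eq:read2}, read modulo $\eps n$, every $\lambda_\rho$ is divisible by
$\eps n$. Applying $\pi_H$ now gives $h=\prod h_\rho^{-n\lambda_\rho}=1$.
Thus $H$ embeds in $G$.

Finally, let $g\in U$ with $g^n\in N$. As $\beta(g^n)=1$,
Lemma~\ref{lem:N}(b) gives $g^n=m^n$ for some $m\in N$. Since $[m,g]^\eps=1$
and $\eps$ divides $\binom n2$, we have $(gm^{-1})^n=1$. By
Lemma~\ref{lem:ambient}(b), $gm^{-1}$ is central in $U$, so $gN$ is central
in $G$.
\end{proof}

\section{Proof of the main theorems}\label{sec:main}

Write $Z=\Omega(G)$. This central subgroup contains $\Omega(H)$, $[H_0,G]$,
and $(G')^\eps\gamma_3(G)$. We use the same letters for elements of $U$ and
their images in $G$.

\begin{theorem}[Endomorphism dichotomy]\label{thm:dichotomy}
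Every $\varphi\in\End(G)$ either maps $G$ into $Z$ or agrees modulo $Z$ with
an inner automorphism.
\end{theorem}

\begin{proof}
We have $G/HG'=A$. Let $Le_v$ be the image of $\varphi(x_v)$ in $A$. Apply
$\varphi$ to a marker relation, lift to $U$, and project to $F$. By
Lemma~\ref{lem:N}(a), the map $L$ satisfies the hypothesis of
Proposition~\ref{prop:linear}. So $L=0$ or $L=1$.

\smallskip
\emph{The case $L=0$.} Write $\varphi(x_v)=\eta_vt_v$ with $\eta_v\in H$ and
$t_v\in G'$. For each $v$ there is a relation $\rho$ with head $x_v$ such
that $a\mapsto\eta_a$ has a constant value $\eta$ on $S_\rho$. This is (R4)
if $H\ne1$, and the marker serves if $H=1$. Therefore
\begin{equation}\label{eq:mono}
 \varphi(x_v)^n=\prod_{(a,b)\in\Theta_\rho}[t_a,\eta][\eta,t_b]
 \in\gamma_3(G).
\end{equation}
It follows that $[\varphi(x_v),g]^n=1$ for every $g\in G$. These commutators
are then central, so $\varphi(x_v)\in Z_2(G)$. Hence every $\eta_v$ lies in
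$Z_2(G)$, which commutes with $G'$. Now \eqref{eq:mono} gives
$\varphi(x_v)\in Z$. Thus $\varphi$ kills every $w_\rho$, and (R3) gives
$\varphi(H)\le Z$.

\smallskip
\emph{The case $L=1$.} We proceed in four steps.

\emph{Step 1: $\varphi(x_v)\in x_vG'Z$.} Write $\varphi(x_v)=x_v\eta_vt_v$
with $\eta_v\in H$ and $t_v\in G'$. Put $C=H/H^nH'\Omega(H)$ and
$A_0=A/\langle e_0\rangle$. Consider the Heisenberg group generated by the
abelian groups $C$ and $A_0$, with central commutator subgroup
$C\otimes A_0$. The natural maps on $H$ and on the $x_v$ define a
homomorphism from $G$ to this group. Indeed, each $w_\rho$ maps to $1$, and
each head maps into $C$ or $A_0$. For an anchor $\rho$, the relation
$\varphi(w_\rho)=1$ gives
\[
 \sum_{(a,b)\in M_\rho}(\eta_a\otimes e_b-\eta_b\otimes e_a)=0
 \quad\text{in }C\otimes A_0.
\]
The partners of a point $a$ in its three anchors are distinct, so one of them
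is not $0$. Hence $\eta_a$ is trivial in $C$. As $H^n\le G'$, this proves the
claim. If $k=2$, then $G'\le Z$ and we pass directly to Step~4.

\emph{Step 2: removing an inner automorphism.} Let $k=3$. Write
$\varphi(x_v)\in x_vt_vZ$ with $t_v\in U'$, and let $\delta_v\in\bL^2$ be the
image of $\beta(t_v)$. In $G$ we have
\[
 \varphi(g_\rho)^n=\varphi(w_\rho)
 =w_\rho\prod_{(a,b)\in\Theta_\rho}[t_a,x_b][x_a,t_b].
\]
In the quotient $B/\beta(N)$ of $G$, both $w_\rho$ and all $n$th powers
vanish. Moreover, $\beta(N)\cap\gamma_3(B)=R\wedge V$ by \eqref{eq:form} and
\eqref{eq:read2}. Thus \eqref{eq:cubic} holds, and
Proposition~\ref{prop:cubic} gives $\delta_v\in e_v\wedge s+R$. After
composing $\varphi$ with an inner automorphism, we may assume that
$\delta_v\in R$ for all $v$.

The kernel of $U'\to\bL^2$ is $H'[H_0,U](U')^3\gamma_3(U)$, whose image in
$G$ lies in $H'Z$. In $G$ we also have
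$w_\rho=g_\rho^n\equiv h_\rho^n\pi_F(g_\rho)^n$ modulo $Z$, and the $n$th
power map is a homomorphism modulo $Z$. Consequently, with new $\eta_v$,
\begin{equation}\label{eq:residual}
 \varphi(x_v)\in x_v\eta_vf_v^{\,n}Z,\qquad
 \eta_v\in H^nH'\le H_0,\quad f_v\in F.
\end{equation}

\emph{Step 3: $\varphi(x_v)\in x_vZ$.} The elements $\eta_vf_v^n$ lie in $W$.
Substituting \eqref{eq:residual} in the marker relation $\rho(v)$ therefore
shows that $N$ contains
\[
 y=\eta_v^{-n}f_v^{-n^2}\prod_{(a,b)\in\Theta_{\rho(v)}}
 [\eta_a,x_b][x_a,\eta_b]\bigl([f_a,x_b][x_a,f_b]\bigr)^n .
\]
Here $\beta(y)=1$, and $\pi_F(y)$ is an $n$th power because $W$ is abelian.
By Lemma~\ref{lem:N}(b),
\begin{equation}\label{eq:y}
                y=\prod_\rho u_\rho^{n\lambda_\rho}\in\Omega(H)F
\end{equation}
for some $\lambda$. Apply $\psi_{v+2}$. Since $\eta_v^n\in\Omega(H)$ and the
only edge of $\Theta_{\rho(v)}$ at $v+2$ is $(v+1,v+2)$, we obtain
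$[\eta_{v+1},x_{v+2}]\in\Omega(H)F$. By Lemma~\ref{lem:ambient}(a), all the
$\eta_v$ lie in $\Omega(H)$.

Next apply $\pi_F$ to \eqref{eq:y}. The $n^2$th power map on $F$ is a
homomorphism that kills $F'$. Comparison in $F/F'$ shows that $f_v$ has image
$\mu(\lambda)$. Let $De_v$ be the reduction of this image modulo $3$.
Comparison in $(F')^n\cong\Lambda^2\F_3^X$ then gives the second equation of
Lemma~\ref{lem:derivation}. Hence $D=0$, that is, $f_v\in F^3F'$. As $G$ has
exponent dividing $3n^2$, we get $f_v^{n^2}=1$ in $G$. So $f_v^n\in Z$, as
required.

\emph{Step 4: $\varphi(h)\in hZ$ for $h\in H$.} The endomorphism $\varphi$
now fixes every $w_\rho$, and hence the $n$th power of every head. Write
$\varphi(h)=ht$. From $(ht)^n=h^n$ we obtain
\begin{equation}\label{eq:t}
                 [t,h]^n=1,\qquad t^n[t,h]^{\binom n2}=1.
\end{equation}
For odd $p$ this gives $t^n=1$. For $p=2$ it gives $t^{2n}=1$, so $t^2$ is
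central and $[t,h]^2=1$. If $n\geq4$, then $\binom n2$ is even, and again
$t^n=1$.

It remains to treat $n=2$, where $t^2=[t,h]$. The same argument for the head
$hx_0$ gives $t^2=[t,hx_0]$, so $[t,x_0]=1$. Lift $t$ to $U$ and project the
relation $t^{-2}[t,h]\in N$ to $F$. Lemmas~\ref{lem:N}(a) and~\ref{lem:rank}
show that $t$ has trivial image in $A$. Thus $t\in\eta Z$ for some
$\eta\in H$, and $[\eta,x_0]\in N$. Lemma~\ref{lem:N}(b) and
Lemma~\ref{lem:ambient}(a) give $\eta\in\Omega(H)$. So $t\in Z$.

Since $H$ and the $x_v$ generate $G$, the adjusted endomorphism is the
identity modulo $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The conditions in (a) are necessary by Lemma~\ref{lem:necessary}, and the
condition in (b) is plainly necessary. Conversely, perform the construction
with the given group in the role of $H$ and $K=1$ for (a), and with the given
group in the role of $K$ and $H=1$ for (b). Proposition~\ref{prop:G} provides
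the embedding or epimorphism, the class, and the exponent of $G/G'$. By
Theorem~\ref{thm:dichotomy}, every endomorphic image of $a\in G$ is either
central or a conjugate of $a$ times a central element. Since $G$ is
$2$-Engel, it commutes with $a$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:quotient} and~\ref{thm:subgroup}]
Finite $2$-Engel groups are nilpotent, and a finite nilpotent group is an
E-group exactly when its Sylow subgroups are. We may therefore fix $p$. Take
$k=3$ if $p=3$, and $k=2$ otherwise; every $2$-Engel $p$-group then has class
at most $k$. Theorem~\ref{thm:quotient} follows from
Theorem~\ref{thm:main}(b) with $n$ large.

The number $p^r$ in Theorem~\ref{thm:subgroup} is the least power $n>1$ of
$p$ for which $p^e$ divides $\eps n^2$. Sufficiency thus follows from
Theorem~\ref{thm:main}(a). Conversely, suppose that the $p$-group lies in a
finite $p$-group $G$ that is an E-group. By Lemma~\ref{lem:necessary}(b),
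$\exp(G/G')\ge p^r$. By Lemma~\ref{lem:necessary}(a), the elements of order
at most $p^r$ are central.
\end{proof}

\section{Consequences and scope}\label{sec:scope}

The finite theorems also settle the corresponding questions for finitely
generated groups.

\begin{corollary}\label{cor:fg}
A finitely generated group is a quotient of an E-group if and only if it is
abelian or is a finite $2$-Engel group. The subgroups of finitely generated
E-groups are precisely the finitely generated abelian groups and the finite
groups described in Theorem~\ref{thm:subgroup}.
\end{corollary}

\begin{proof}
An infinite finitely generated nilpotent group maps onto $\Z$. By
Lemma~\ref{lem:necessary}(a), any E-group mapping onto such a group is
abelian. Now apply Theorems~\ref{thm:quotient} and~\ref{thm:subgroup}.
\end{proof}

Class three is visible even among subgroups of class two. Let $H_p$ be the
largest group of class two generated by $a$ and $b$ subject to
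\[
                    a^{p^3}=b^{p^3}=[a,b]^{p^2}=1.
\]
It has exponent $p^3$. Its elements of order $p$ are central, whereas $a^p$
is noncentral of order $p^2$. Hence $H_p$ embeds in a finite E-group if and
only if $p=3$, and every finite E-group containing $H_3$ has class three.

Theorem~\ref{thm:quotient} includes the free groups of exponent three of
every finite rank. By the last theorem of \cite{AFHthree}, the basic triple
commutators in a generating set of a finite E-group of class three are never
independent. Additional generators are therefore unavoidable in these covers.
We have made no attempt to keep their number small, and the construction says
nothing about the least order of an E-group of class three. It also leaves
open the description of the subgroups of E-groups that are not finitely
generated.

\end{document}
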